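\documentclass[12pt,a4paper]{article}
\usepackage[textwidth=15cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[small]{caption}

\newcommand{\vevr}{\langle r \rangle}
\newcommand{\vevh}{\langle \varphi \rangle}
\newcommand{\al}{\alpha}
\newcommand{\dN}{\Delta N_{\rm eff}}
\newcommand{\MeV}{~{\rm MeV}}
\newcommand{\GeV}{~{\rm GeV}}

\begin{document}

\title{Effects of Muons on Goldstone Boson Emission from Gamma-Ray Burst and Primordial Fireballs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The initial fireball of a gamma-ray burst (GRB) can cool by emitting the Goldstone bosons of Weinberg's Higgs portal model. Tu and Ng used this effect to limit $g\vevr$, the product of the portal coupling and the vacuum expectation value of the radial field. We find that above the dimuon threshold, muon annihilation strengthens their limit by about two orders of magnitude. We then apply the same emissivity to the primordial fireball, whose energy loss is measured by the effective number of neutrinos. Describing the hidden sector by its own temperature, we derive a closed-form lower bound on $\dN$ which includes the inverse reactions and requires no hadronic rate. For a standard thermal history and $g \gtrsim 3\cdot 10^{-7}$, the current limit $\dN<0.107$ gives $g\vevr<2\cdot10^{-4}\GeV$ for radial masses of $0.25$--$0.5\GeV$, and $g\vevr<8\cdot10^{-4}\GeV$ up to $1\GeV$. This is more than four orders of magnitude below the original GRB limit. Between $0.4$ and $1.5\GeV$ it surpasses the published supernova and meson decay limits by roughly one to two orders of magnitude.
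\end{abstract}

\section{Introduction}
\label{sec:intro}

Gamma-ray bursts (GRBs) are thought to begin as compact, opaque fireballs with temperatures of several MeV or more (see Ref.~\cite{Piran} for a review). A weakly interacting particle which is made in such a plasma and then escapes removes energy from the burst. This effect has been studied for neutrinos~\cite{Koers}, and more recently for heavy axions~\cite{Ghosh,Cappiello}.

Tu and Ng~\cite{TuNgGRB} applied the argument to Weinberg's Higgs portal model~\cite{Weinberg}, which adds a massless Goldstone boson $\al$ and a radial boson $r$ to the Standard Model (SM). From the resonant process $e^+e^-\to r\to\al\al$ they obtained an upper limit on $g\vevr$ as a function of the mass $m_r$. That limit is weaker than those from meson decays, and it deteriorates quickly above $200\MeV$. The same authors later found a stronger one from SN~1987A~\cite{TuNgSN}, which in turn fades at a few hundred MeV.

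The model has also been studied in the early universe. Refs.~\cite{GarciaCely,Anchordoqui} determined the mixing needed for resonant annihilation into muons to keep the Goldstone bosons in equilibrium down to $T\simeq m_\mu$, giving $\dN=0.39$. Ref.~\cite{Olechowski} included pions and quantum statistics. Ref.~\cite{Adshead} pointed out that the energy injected into a generic hidden sector gives a conservative estimate of its dark radiation. The transfer of entropy from the radial boson to the Goldstone boson is discussed in Ref.~\cite{Radial}, for a radial mass at the electroweak scale. Thermal muons are also known to be efficient emitters in supernovae~\cite{Bollig,Caputo}. We make use of all these ideas.

In this work we improve the fireball limit on $g\vevr$ in two steps. We first include the muons of the GRB fireball. We then turn to the primordial fireball, and show that the entropy inherited from the electroweak era already accounts for most of the dark radiation allowed by the latest data~\cite{Goldstein}. Little room is left for emission by muons, which we bound from below analytically.

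Section~\ref{sec:fireball} collects the parameters of the two fireballs. Section~\ref{sec:model} recalls the model and the existing limits. The energy loss rates are derived in Section~\ref{sec:emissivity}. We apply them to GRBs in Section~\ref{sec:grb} and to the early universe in Section~\ref{sec:cosmo}, and conclude in Section~\ref{sec:summary}. All numbers follow from closed formulae and tabulated Bessel functions.

\section{The Two Fireballs}
\label{sec:fireball}

\subsection{GRB Fireball Parameters}

We keep the fiducial values of Refs.~\cite{Koers,TuNgGRB} for the initial energy, radius, temperature and expansion velocity,
\begin{equation}
 \mathcal{E}=10^{52}~{\rm erg}\,,\quad R_0=10^{6.5}~{\rm cm}\,,\quad
 T_0=18\MeV\,,\quad \beta_0=1/\sqrt3\,.
\end{equation}
The expansion time is $R_0/\beta_0=1.83\cdot10^{-4}~{\rm s}$.

\subsection{Primordial Fireball Parameters}

The energy and entropy densities of the SM plasma are
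\begin{equation}
 \rho=\frac{\pi^2}{30}\,g_\rho T^4\,,\qquad s=\frac{2\pi^2}{45}\,g_s T^3\,.
\end{equation}
We take $g_\rho$ and $g_s$ to be non-decreasing in $T$, and need only the upper bounds in Table~\ref{tab:eos}. At $T=100\MeV$ the Hubble time is about $10^{-4}~{\rm s}$, close to the GRB expansion time.

\begin{table}[h]
\centering
\begin{tabular}{c|cccccc}
$T$ [GeV] & 0.100 & 0.140 & 0.158 & 0.316 & 1 & 20\\ \hline
$g_s\le$ & 17.5 & 23 & 27.8 & 50.7 & 72.2 & 85.3\\
$g_\rho\le$ & 18 & 25 & & & &
\end{tabular}
\caption{SM degrees of freedom, rounded up from Ref.~\cite{Borsanyi}.}
\label{tab:eos}
\end{table}

Energy which this plasma loses to massless particles survives as dark radiation. Goldstein and Hill~\cite{Goldstein} combined light element abundances, the microwave background and baryon acoustic oscillations, and found $N_{\rm eff}=2.990\pm0.070$. With the prior $\dN>0$ their limit is
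\begin{equation}
\label{eq:data}
 \dN<0.107\qquad(95\%~{\rm C.L.})\,.
\end{equation}
We call a parameter point excluded if it violates Eq.~(\ref{eq:data}).

\section{Goldstone and Radial Bosons of the Higgs Portal}
\label{sec:model}

\subsection{The Model}

A complex singlet $S$ with a global $U(1)$ symmetry couples to the Higgs doublet $\Phi$ through~\cite{Weinberg}
\begin{equation}
 \mathcal{L}=\mathcal{L}_{\rm SM}+|\partial_\mu S|^2+\mu^2|S|^2-\lambda|S|^4
 -g\,|S|^2\,\Phi^\dagger\Phi\,.
\end{equation}
We consider this minimal model, without a dark matter fermion, and write $g$ for $|g|$. Expanding around $|S|=\vevr/\sqrt2$ gives the bosons $\al$ and $r$, which we call the hidden sector. The radial boson has $m_r^2=2\lambda\vevr^2$, and mixes with the Higgs boson $\varphi$ through the angle
\begin{equation}
\label{eq:theta}
 \theta\simeq\frac{g\vevh\vevr}{m_\varphi^2}=\frac{g\vevr}{63.5\GeV}\,.
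\end{equation}
A limit on $g\vevr$ is therefore a limit on $\theta$. The decay widths we need are
\begin{equation}
\label{eq:widths}
 \Gamma_{\al\al}=\frac{m_r^3}{32\pi\vevr^2}\,,\qquad
 \Gamma_{\ell\ell}=\theta^2\,\frac{m_\ell^2\,m_r}{8\pi\vevh^2}
 \left(1-\frac{4m_\ell^2}{m_r^2}\right)^{3/2}.
\end{equation}
The factor $m_\ell^2/8\pi\vevh^2$ is $1.714\cdot10^{-13}$ for electrons and $7.327\cdot10^{-9}$ for muons. At leading order in the chiral expansion, the width into charged and neutral pions is (see e.g.\ Ref.~\cite{Joseph})
\begin{equation}
\label{eq:pion}
 \Gamma_{\pi\pi}=\theta^2\,\frac{\left(m_r^2+\frac{11}{2}m_\pi^2\right)^2}{216\pi\,m_r\vevh^2}
 \left(1-\frac{4m_\pi^2}{m_r^2}\right)^{1/2},
\end{equation}
where we use $m_\pi=139.6\MeV$ for all three states. We assume $\lambda\ll1$, so that the $r$ resonance is narrow and the hidden sector is a nearly ideal gas.

\subsection{Laboratory and Supernova Constraints}
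\label{sec:existing}

Searches for $K^+\to\pi^+r$ reach $\theta\sim10^{-4}$~\cite{Anchordoqui,NA62}, but the decay is closed for $m_r>354\MeV$. The limit $\mathcal{B}(B^+\to K^+r)<10^{-5}$ gives $\theta<1.6\cdot10^{-3}$~\cite{TuNgGRB,Anchordoqui}. This search has recently been improved~\cite{Belle}, but even a branching ratio limit of $10^{-6}$ would only give $\theta<5\cdot10^{-4}$.

The SN~1987A limit of Ref.~\cite{TuNgSN} comes from nucleon bremsstrahlung in a core with $T=30\MeV$ and density $3\cdot10^{14}~{\rm g\,cm^{-3}}$. For comparison we evaluate Eq.~(24) of that paper. Dropping its $\beta$ term, which favours the supernova limit, the emissivity is $Q\simeq1.3\cdot10^{-7}\MeV\cdot\theta^2m_r^4\,I$. The phase space integral is $I\simeq4\cdot10^{-7}$, $8\cdot10^{-9}$, $2\cdot10^{-10}$ and $1.3\cdot10^{-13}$ for $m_r=0.3$, $0.4$, $0.5$ and $0.7\GeV$. Raffelt's criterion, $Q<9.5\cdot10^{-15}\MeV^5$, then gives for these masses
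\begin{equation}
\label{eq:SN}
 \theta\lesssim5\cdot10^{-6}\,,\quad2\cdot10^{-5}\,,\quad8\cdot10^{-5}\,,\quad1.5\cdot10^{-3}\,.
\end{equation}
Newer supernova analyses~\cite{Hardy,Joseph} treat a scalar which decays visibly. Their decay limits do not apply here. Their cooling limits are very strong at low masses, where we shall not compete with them.

\section{Energy Losses to the Hidden Sector}
\label{sec:emissivity}

Let the plasma have temperature $T$ and the hidden sector temperature $T_h$, both with vanishing chemical potentials. We denote by $Q$ the net energy passed to the hidden sector per unit volume and time. Emission into vacuum is the case $T_h=0$.

\subsection{Detailed Balance}

Consider any transition which moves an energy $\omega>0$ from the plasma to the hidden sector, and let $dR$ be its rate per unit volume. The reverse transition has the same squared matrix element. The Boltzmann weight of its initial state differs by the factor $e^{\omega/T-\omega/T_h}$. Summing over all such pairs gives
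\begin{equation}
\label{eq:balance}
 Q=\int dR\;\omega\left[1-e^{-\omega\,(1/T_h-1/T)}\right].
\end{equation}
Every term has the sign of $T-T_h$. The argument applies to the exact energy eigenstates of the plasma, so it covers hadronic processes as well. For $T_h\le T$ we therefore obtain a lower bound on $Q$ by keeping only some of the channels.

\subsection{Lepton Pair Annihilation}

For $\ell^+\ell^-\to r$, the spin-summed squared amplitude integrates over the lepton phase space to $2m_r\Gamma_{\ell\ell}$. The contribution to Eq.~(\ref{eq:balance}) is thus
\begin{equation}
\label{eq:Qll}
 Q_{\ell\ell}=m_r\Gamma_{\ell\ell}\int\frac{d^3\vec k}{(2\pi)^3}\,
 \langle f_1f_2\rangle\,(1+f_r)\left[1-e^{-\omega\,(1/T_h-1/T)}\right].
\end{equation}
Here $(\omega,\vec k)$ is the four-momentum of $r$. The brackets denote the average of the two Fermi--Dirac distributions over the decay angle.

The lepton energies obey $E_{1,2}\ge m_\ell$ and $E_1+E_2=\omega\ge m_r$. The function $\ln(1+e^{-E/T})$ is decreasing and convex. Its sum over the two leptons is therefore largest at $(E_1,E_2)=(m_\ell,\,m_r-m_\ell)$, which gives
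\begin{equation}
\label{eq:P}
 f_1f_2\ge P_\ell\,e^{-\omega/T}\,,\qquad
 P_\ell(T)\equiv\frac{1}{\left(1+e^{-m_\ell/T}\right)\left(1+e^{-(m_r-m_\ell)/T}\right)}\,.
\end{equation}
We use $1+f_r\ge1$ and $\int d^3\vec k\,e^{-\omega/T}=4\pi m_r^2\,TK_2(m_r/T)$. For $T_h\le T$ the result is
\begin{equation}
\label{eq:Q}
 Q\ \ge\ \frac{\Gamma_{\rm eff}\,m_r^3}{2\pi^2}
 \left[T\,K_2\!\left(\frac{m_r}{T}\right)-T_h\,K_2\!\left(\frac{m_r}{T_h}\right)\right],
 \qquad\Gamma_{\rm eff}\equiv\sum_\ell P_\ell\,\Gamma_{\ell\ell}\,.
\end{equation}
With electrons only, $P_e\to1$ and $T_h=0$, the right-hand side is the resonant emissivity of Ref.~\cite{TuNgGRB} for a radial boson which decays invisibly.

The exponential suppression in Eq.~(\ref{eq:Q}) is set by $m_r$ and not by the lepton mass. Muons are scarce at $18\MeV$, but electrons energetic enough to make the resonance are just as scarce. Above threshold the muons therefore win by the full factor
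\begin{equation}
 \frac{\Gamma_{\mu\mu}}{\Gamma_{ee}}\simeq4.3\cdot10^4\left(1-\frac{4m_\mu^2}{m_r^2}\right)^{3/2}.
\end{equation}

\subsection{Pion Pair Annihilation}

For bosons $f_1f_2\ge e^{-\omega/T}$, so a dilute pion gas adds $\Gamma_{\pi\pi}$ to $\Gamma_{\rm eff}$. This step neglects medium effects and relies on Eq.~(\ref{eq:pion}), although dispersive calculations find a larger width below $1\GeV$~\cite{DGL,Winkler}. We regard the limits with pions as estimates and list them separately. The limits in the abstract use muons alone.

\section{The GRB Energy Loss Criterion with Muons}
\label{sec:grb}

The criterion of Ref.~\cite{TuNgGRB} is that emission into vacuum should not drain the fireball within one expansion time,
\begin{equation}
\label{eq:GRBcrit}
 Q<\frac{3\,\mathcal{E}\beta_0}{4\pi R_0^4}
 =4.13\cdot10^{35}~{\rm erg\,cm^{-3}\,s^{-1}}=1.30\cdot10^{-27}\GeV^5\,.
\end{equation}
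Inserting Eq.~(\ref{eq:Q}) with $T=T_0$ and $T_h=0$ bounds $\Gamma_{\rm eff}$, and hence $\theta$. The results are in Table~\ref{tab:grb}. For $g\ge0.0015$, the range of Ref.~\cite{TuNgGRB}, the branching ratio of $r\to\al\al$ exceeds $99\%$ at all the new limits.

\begin{table}[h]
\centering
\begin{tabular}{c|cc|ccc}
$m_r$ & $K_2(m_r/T_0)$ & $\Gamma_{\rm eff}^{\rm max}$ & \multicolumn{3}{c}{upper limit on $\theta$}\\
{[GeV]} & & [GeV] & $e$ only & with $\mu$ & with $\mu$, $\pi$\\ \hline
0.25 & $3.56\cdot10^{-7}$ & $2.6\cdot10^{-16}$ & $0.077$ & $9.6\cdot10^{-4}$ & $9.6\cdot10^{-4}$\\
0.30 & $1.98\cdot10^{-8}$ & $2.7\cdot10^{-15}$ & $0.23$ & $1.8\cdot10^{-3}$ & $1.2\cdot10^{-3}$\\
0.40 & $6.45\cdot10^{-11}$ & $3.5\cdot10^{-13}$ & none & $1.4\cdot10^{-2}$ & $8.4\cdot10^{-3}$
\end{tabular}
\caption{GRB limits from Eq.~(\ref{eq:GRBcrit}). The electron column uses the resonant emissivity of Ref.~\cite{TuNgGRB}.}
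\label{tab:grb}
\end{table}

With the same fireball and the same criterion, muons improve the limit by a factor of $80$ at $250\MeV$ and $120$ at $300\MeV$. They also extend it to masses at which electrons give no limit.

These limits are still weaker than Eq.~(\ref{eq:SN}), and they inherit two weaknesses of the criterion. The initial energy and temperature of a burst are not observed. Moreover, the inverse reactions are left out. By Eq.~(\ref{eq:balance}) they stop the loss at $T_h=T$, when the hidden energy density is at most $2/10.75$ of that of the plasma. Both weaknesses can be removed for the primordial fireball.

\section{Evolution of the Primordial Fireball in the Presence of Goldstone Boson Production}
\label{sec:cosmo}

\subsection{The Two-Temperature Equations}

We assume a radiation-dominated universe containing only the SM and the hidden sector. We also assume that the hidden sector is an ideal Bose gas with a temperature $T_h$ and zero chemical potential. This is the usual fluid closure of the Boltzmann equations. We do not derive it, but it is well motivated here.

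The process $r\leftrightarrow\al\al$ maintains kinetic equilibrium until the radial bosons have disappeared. For example, $\Gamma_{\al\al}$ exceeds the Hubble rate at $T=100\MeV$ by ten orders of magnitude for $m_r=0.3\GeV$, even if $\vevr=1~{\rm TeV}$. This process conserves $n\equiv n_\al+2n_r$. When reactions such as $rr\leftrightarrow\al\al$ are fast, they remove the chemical potential. When they are slow, a sector which decoupled while relativistic keeps $n/s\simeq0.01$. That is more than the $n/s\lesssim0.008$ of a gas with zero chemical potential, $m_r/T_h\gtrsim3$ and $\dN<0.107$. The Bose gas is then saturated, and its chemical potential again vanishes.

The hidden entropy density is
\begin{equation}
\label{eq:sh}
 s_h=\frac{2\pi^2}{45}\,g_h\!\left(\frac{m_r}{T_h}\right)T_h^3\,,\qquad
 g_h(x)=1+\frac{45\,x^3}{4\pi^4}\sum_{j=1}^\infty\frac{K_3(jx)}{j}\,,
\end{equation}
where $g_h$ decreases from $2$ to $1$. With $a$ the scale factor, the first law for each sector reads
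\begin{equation}
\label{eq:firstlaw}
 T_h\,\frac{d(s_ha^3)}{dt}=Qa^3=-\,T\,\frac{d(sa^3)}{dt}\,.
\end{equation}
By Eq.~(\ref{eq:balance}), the total entropy $(s+s_h)a^3$ never decreases. The ratio $y\equiv s_h/s$ obeys
\begin{equation}
\label{eq:y}
 \frac{dy}{dt}=\frac{Q}{s}\left(\frac{1}{T_h}+\frac{y}{T}\right),
\end{equation}
so it increases whenever $T_h<T$.

For the masses we consider, the exchange ends before neutrino decoupling, and all of $s_h$ ends up in Goldstone bosons. At that stage $y=T_h^3/(10.75\,T_\nu^3)$. Hence $\dN$ is the final value of
\begin{equation}
\label{eq:N}
 \mathcal{N}\equiv\frac47\,(10.75\,y)^{4/3}\,.
\end{equation}
Eq.~(\ref{eq:data}) requires the final value of $y$ to be less than $y_*=0.0265$.

\subsection{The Entropy Inherited from the Electroweak Era}
\label{sec:floor}

The decays $\varphi\to\al\al$ and $\varphi\to rr$ have a combined width $g^2\vevh^2/16\pi m_\varphi=9.65\,g^2\GeV$. Their emissivity has the form of Eq.~(\ref{eq:Q}), with this width and with $m_\varphi$ in place of $m_r$. At $T=20\GeV$ it equals $2.4\cdot10^4\,g^2\GeV^5$. The equilibrium hidden energy density is then $\rho_h=1.05\cdot10^5\GeV^4$, and the Hubble rate is $H=5.1\cdot10^{-16}\GeV$, so that
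\begin{equation}
 \frac{Q}{H\rho_h}\simeq40\left(\frac{g}{3\cdot10^{-7}}\right)^2.
\end{equation}
If the universe was once this hot and $g\gtrsim3\cdot10^{-7}$, we may set $T_h=T$ at $20\GeV$.

We do not need to know when the two sectors decouple. At any later time there are two possibilities. If $T_h\ge T$, then $y\ge g_h(m_r/T)/g_s(T)$, because $s_h$ increases with $T_h$. If $T_h<T$, then $y$ has been increasing since the last moment at which $T_h=T$. In both cases
\begin{equation}
\label{eq:floor}
 y\ \ge\ y_0\equiv\min_{T\le20\GeV}\ \frac{g_h(m_r/T)}{g_s(T)}\,.
\end{equation}

The first two terms of the sum in Eq.~(\ref{eq:sh}) give $g_h\ge1.94$, $1.85$, $1.71$, $1.61$ and $1.35$ at $x=0.5$, $1$, $1.59$, $2$ and $3.17$. We divide the temperature range at $0.158$, $0.316$ and $1\GeV$. In each interval we take $g_s$ at the upper end and $g_h$ at the lower end. Table~\ref{tab:floor} shows the resulting lower bound $\mathcal{N}_0$ on $\mathcal{N}$. For $m_r\le0.5\GeV$, only $0.020$ of the allowed $0.107$ remains for later emission.

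\begin{table}[h]
\centering
\begin{tabular}{c|cccc|cc}
$m_r$ [GeV] & \multicolumn{4}{c|}{bounds on $g_s/g_h$} & $y_0\ge$ & $\mathcal{N}_0$\\ \hline
$\le0.5$ & 27.8 & 37.6 & 42.3 & 44.0 & $1/44$ & 0.087\\
$\le1$ & 27.8 & 50.7 & 53.5 & 46.2 & $1/54$ & 0.066\\
$\le2$ & 27.8 & 50.7 & 72.2 & 53.0 & $1/73$ & 0.044
\end{tabular}
\caption{Upper bounds on $g_s/g_h$ in the four intervals, in order of increasing temperature, and the resulting floor on $\dN$.}
\label{tab:floor}
\end{table}

\subsection{The Primordial Fireball Energy Loss Criterion}

Choose a temperature $T_1\le m_r/2$. Let $g_{s1}$ and $g_{\rho1}$ be upper bounds on the degrees of freedom at $T_1$, with $y_*g_{s1}<1$. We define
\begin{equation}
 x_1=\frac{m_r}{T_1}\,,\qquad\xi=(y_*g_{s1})^{1/3}\,,\qquad
 H_1=1.66\,\sqrt{g_{\rho1}+2}\;\frac{T_1^2}{M_{\rm Pl}}\,,
\end{equation}
with $M_{\rm Pl}=1.221\cdot10^{19}\GeV$. We now suppose that Eq.~(\ref{eq:data}) holds, and derive a limit on $\Gamma_{\rm eff}$.

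We begin by bounding the hidden temperature. Suppose $T_h\ge T$ at some time with $T\le T_1$. The argument leading to Eq.~(\ref{eq:floor}) then gives $y\ge1/g_{s1}>y_*$ at all later times, contrary to Eq.~(\ref{eq:data}). Hence $T_h<T$ for all $T\le T_1$. It follows that $y$ increases throughout this era, and so stays below $y_*$. Since $g_h\ge1$,
\begin{equation}
\label{eq:Th}
 T_h\le(y\,g_s)^{1/3}\,T\le\xi\,T\,.
\end{equation}

This controls the inverse reactions. Write $x=m_r/T\ge x_1$. The function $\sqrt{x}\,e^xK_2(x)$ is decreasing, so
\begin{equation}
 T_hK_2(m_r/T_h)\le\xi\,TK_2(x/\xi)\le\xi^{3/2}\,e^{-x(1/\xi-1)}\;TK_2(x)\,.
\end{equation}
The factor $P_\ell$ grows as the plasma cools, so we may evaluate $\Gamma_{\rm eff}$ at $T_1$. Eq.~(\ref{eq:Q}) becomes
\begin{equation}
\label{eq:B}
 \frac{Q}{T^4}\ge\frac{\Gamma_{\rm eff}\,B}{2\pi^2}\,x^3K_2(x)\,,\qquad
 B\equiv1-\xi^{3/2}\,e^{-x_1(1/\xi-1)}\,.
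\end{equation}
From Eqs.~(\ref{eq:y}) and (\ref{eq:Th}) we have $y^{1/3}\,dy/dt\ge Q/(g_s^{1/3}\,Ts)$. Together with Eqs.~(\ref{eq:N}) and (\ref{eq:B}), this gives
\begin{equation}
\label{eq:dN}
 \frac{d\mathcal{N}}{dt}\ge\frac{60}{7\pi^4}\left(\frac{10.75}{g_s}\right)^{4/3}
 \Gamma_{\rm eff}\,B\,x^3K_2(x)\,.
\end{equation}

To integrate Eq.~(\ref{eq:dN}) we need to know how fast the plasma cools. Set $a=1$ at $T=T_1$. From then on $sa^3$ decreases, while $(1+y)\,sa^3$ increases. Therefore
\begin{equation}
 g_s\,T^3a^3\ \le\ g_s(T_1)\,T_1^3\ \le\ (1+y_*)\,g_s\,T^3a^3\,.
\end{equation}
As $g_s\le g_s(T_1)$ and $(1+y_*)^{1/3}<1.01$, the second inequality gives
\begin{equation}
\label{eq:xa}
 x\le\tilde x\,a\,,\qquad\tilde x\equiv1.01\,x_1\,.
\end{equation}
The hidden sector adds at most $2$ to $g_\rho$, because $T_h<T$. The first inequality thus gives $H\le H_1\,a^{-2}(g_{s1}/g_s)^{2/3}$, and so
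\begin{equation}
\label{eq:Ha}
 g_s^{4/3}H\le g_{s1}^{4/3}H_1\,a^{-2}\,.
\end{equation}

The derivative of $x^3K_2$ is $x^2(K_2-xK_1)$. It is negative for $x\ge2$, since $K_2/K_1$ is decreasing and equals $1.81$ at $x=2$. By Eq.~(\ref{eq:xa}) we may then replace $x$ with $\tilde xa$ in Eq.~(\ref{eq:dN}). Using $dt=da/(aH)$ and Eq.~(\ref{eq:Ha}), the remaining integral is
\begin{equation}
 \int_1^\infty da\;a\,(\tilde xa)^3K_2(\tilde xa)
 =\frac{1}{\tilde x^2}\int_{\tilde x}^\infty du\,u^4K_2(u)\ \ge\ W(\tilde x)\,,
\end{equation}
where
\begin{equation}
 W(x)\equiv(x^2+15)\,K_1(x)+\left(5x+\frac{15}{x}\right)K_0(x)\,.
\end{equation}
The inequality follows from $d(x^2W)/dx=-x^4K_2+15K_0$.

We have shown that Eq.~(\ref{eq:data}) implies
\begin{equation}
\label{eq:main}
 \dN\ \ge\ \mathcal{N}_0+C\,\Gamma_{\rm eff}\,B\,W(1.01\,x_1)\,,\qquad
 C\equiv\frac{60}{7\pi^4H_1}\left(\frac{10.75}{g_{s1}}\right)^{4/3}.
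\end{equation}
Since $\Gamma_{\rm eff}\propto\theta^2$, the energy loss criterion is
\begin{equation}
\label{eq:limit}
 \theta=\frac{g\vevr}{63.5\GeV}\ <\ \sqrt{\frac{0.107-\mathcal{N}_0}{\mathcal{K}}}\,,\qquad
 \mathcal{K}\equiv C\,\frac{\Gamma_{\rm eff}}{\theta^2}\,B\,W(1.01\,x_1)\,.
\end{equation}
Nowhere did we assume that the exchange is slow. All larger mixings are excluded too, whatever the size of the hadronic rates, and there is no trapping window. With $\mathcal{N}_0=0$ the criterion holds for any hidden temperature at $T_1$, and requires only that the universe was once as hot as $T_1$.

\subsection{Results and Comparison with Other Constraints}

For $T_1=100\MeV$, Table~\ref{tab:eos} gives $\xi\le0.775$ and $C=7.55\cdot10^{18}\GeV^{-1}$. For $T_1=140\MeV$ it gives $\xi\le0.848$ and $C=2.30\cdot10^{18}\GeV^{-1}$. We use the first choice for $m_r\le0.5\GeV$ and the second for larger masses. Table~\ref{tab:main} lists every factor in Eq.~(\ref{eq:limit}) for the muon channel.

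\begin{table}[h]
\centering
\small
\begin{tabular}{c|ccccc|ccc}
$m_r$ & $\Gamma_{\mu\mu}/\theta^2$ & $P_\mu$ & $B$ & $W$ & $\mathcal{K}$ & \multicolumn{3}{c}{limit on $\theta/10^{-6}$}\\
{[GeV]} & [$10^{-9}$ GeV] & & & & & (a) & (b) & (c)\\ \hline
0.25 & 0.280 & 0.600 & 0.670 & 2.65 & $2.25\cdot10^9$ & \textbf{3.0} & 6.9 & 3.0\\
0.3 & 0.786 & 0.649 & 0.714 & 1.61 & $4.43\cdot10^9$ & \textbf{2.1} & 4.9 & 1.2\\
0.4 & 1.79 & 0.705 & 0.786 & 0.629 & $4.72\cdot10^9$ & \textbf{2.1} & 4.8 & 1.1\\
0.5 & 2.73 & 0.728 & 0.840 & 0.254 & $3.19\cdot10^9$ & \textbf{2.5} & 5.8 & 1.3\\ \hline
0.7 & 4.44 & 0.671 & 0.681 & 0.254 & $1.18\cdot10^9$ & \textbf{5.9} & 9.5 & 2.7\\
1.0 & 6.84 & 0.679 & 0.783 & 0.0371 & $3.10\cdot10^8$ & \textbf{12} & 19 & 4.3\\
1.5 & 10.7 & 0.680 & 0.886 & $1.46\cdot10^{-3}$ & $2.15\cdot10^7$ & \textbf{54} & 71 & --\\
2.0 & 14.4 & 0.680 & 0.940 & $5.39\cdot10^{-5}$ & $1.14\cdot10^6$ & \textbf{240} & 310 & --
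\end{tabular}
\caption{Limits from Eq.~(\ref{eq:limit}). (a) Muons only, with $\mathcal{N}_0$ from Table~\ref{tab:floor}. (b) Muons only, with $\mathcal{N}_0=0$. (c) The estimate obtained by adding pions to (a), with $\Gamma_{\pi\pi}/\theta^2=1.15$, $3.11$, $5.15$, $11.4$ and $28.6$ in units of $10^{-9}\GeV$ for $m_r=0.3$ to $1\GeV$.}
\label{tab:main}
\end{table}

Column (a) is our main result. It reads
\begin{equation}
\label{eq:result}
 g\vevr<\begin{cases}
 2\cdot10^{-4}\GeV\,, & 0.25\GeV\le m_r\le0.5\GeV\,,\\
 8\cdot10^{-4}\GeV\,, & 0.5\GeV<m_r\le1\GeV\,.
 \end{cases}
\end{equation}
The electron channel of Ref.~\cite{TuNgGRB} gives $g\vevr\lesssim5\GeV$ at $m_r=0.25\GeV$ and $15\GeV$ at $0.3\GeV$. We improve on these by factors of about $3\cdot10^4$ and $10^5$. We improve on the supernova limits in Eq.~(\ref{eq:SN}) by factors of about $2$, $9$, $30$ and $250$. The gain over the $B$ decay limit $\theta<1.6\cdot10^{-3}$ is about $130$ at $1\GeV$ and $7$ at $2\GeV$. Recasting the hottest core profile of Ref.~\cite{Joseph} for invisible decays might become competitive below $0.5\GeV$, but we know of no such analysis.

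One could also read the decoupling contours of Refs.~\cite{GarciaCely,Anchordoqui} as limits, now that $\dN=0.39$ is ruled out. The calculation of Section~\ref{sec:emissivity}, without the energy weight, gives a rate $\Gamma_{\mu\mu}\,x^2K_1(x)/\zeta(3)$ per Goldstone boson. Equating it to $H$ at $T=m_\mu$ gives $\theta\simeq5\cdot10^{-6}$ at $m_r=0.3$ and $0.5\GeV$, $2\cdot10^{-5}$ at $1\GeV$ and $9\cdot10^{-4}$ at $2\GeV$.\footnote{Ref.~\cite{Anchordoqui} quotes $\theta\gtrsim10^{-5}$ to $10^{-4}$. The rate printed as its Eq.~(19) equals $\pi\Gamma_{\mu\mu}x^2K_2(x)$, which is four to six times ours. Its Eq.~(22) therefore evaluates to smaller angles, close to column (a). With our rate, those angles do not maintain equilibrium at $T=m_\mu$.} Column (a) lies below this sudden-decoupling estimate by a factor of about two to four, although every inequality in its derivation weakens the limit. Column (c) lies below it by a factor of about four.

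Column (a) depends on a small difference, and so on the data chosen. Ref.~\cite{Goldstein} finds $\dN<0.116$ when large-scale polarisation is added, and $\dN<0.0913$ when the acoustic oscillation data are removed. These would multiply the first four entries by about $1.2$ and $0.5$. A fit with the prior $\dN>\mathcal{N}_0$ would also be weaker than our fixed threshold. Column (b) involves no such difference, and is at most $2.4$ times larger.

Below the dimuon threshold Eq.~(\ref{eq:limit}) can be used with electrons. We take $T_1=m_r/2$ and the degrees of freedom at $100\MeV$. Then $P_e\ge0.440$, $B=0.618$, $W=4.55$, and $\mathcal{K}=6.4\cdot10^4\GeV/m_r$, so that
\begin{equation}
 \theta<1.8\cdot10^{-4}\left(\frac{m_r}{100\MeV}\right)^{1/2},\qquad
 50\MeV\le m_r\le200\MeV\,.
\end{equation}
At $100\MeV$ this is $30$ times stronger than the GRB limit. It is, however, only comparable to the kaon limit, and weaker than the supernova limits.

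\section{Summary}
\label{sec:summary}

We have re-examined the energy which a thermal fireball loses to the Goldstone bosons of Weinberg's Higgs portal model. The resonant emissivity is fixed by the visible width of the radial boson. Above their threshold muons therefore far outweigh electrons, and they tighten the GRB limit of Ref.~\cite{TuNgGRB} by about two orders of magnitude.

For the primordial fireball we derived the inequality in Eq.~(\ref{eq:main}), within a two-temperature description. It accounts for the inverse reactions and for the entropy inherited from Higgs decays, and it remains valid whatever the hadronic rates are. For a standard thermal history and $g\gtrsim3\cdot10^{-7}$, current data give the limits in Eq.~(\ref{eq:result}). These correspond to $\theta<(2$--$3)\cdot10^{-6}$ for $m_r$ between $0.25$ and $0.5\GeV$. To our knowledge, Table~\ref{tab:main} gives the strongest upper limits derived for the minimal model between about $0.4$ and $2\GeV$. Below the dimuon threshold, supernovae remain the better probe.

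\end{document}
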